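\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,float,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\rm (\alph*)}}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tran}{\mathsf T}
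\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Classification of 3-graded causal subalgebras\\ of arbitrary finite-dimensional real Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a finite-dimensional real Lie algebra with a pointed generating invariant cone $W$, an involution $\tau$ reversing $W$, and a compatible derivation $D$. The cones $(\pm W)\cap\g^{-\tau}_{\pm1}(D)$ generate a 3-graded subalgebra $\g(W,\tau,D)$, which appears in the Lie wedges of endomorphism semigroups of standard subspaces. We classify these subalgebras with no further hypothesis on $\g$, $W$, $\tau$ or $D$.

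For inner derivations we obtain a finite list which depends only on $\g/\rad\g$ and $\tau$. For simple $\g$ this corrects and completes a theorem of Oeh, whose argument covers only hyperbolic elements: the number of simple ideals is unbounded, and non-reductive subalgebras occur. For general derivations we compute the two cones, show that the subalgebra depends on $W$ only through the center of $\g$, and parametrize the isomorphy classes by euclidean Jordan algebras, their modules, and positive quadratic maps.
\end{abstract}

\section{Introduction}

Throughout, Lie algebras are real and finite-dimensional, and cones are closed and convex. Let $W$ be a pointed generating $\Inn(\g)$-invariant cone in a Lie algebra $\g$. Let $\tau$ be an involutive automorphism with $\tau(W)=-W$, and let $D$ be a derivation which commutes with $\tau$ and satisfies $e^{\R D}W=W$. Put
\[
C_\pm(W,\tau,D):=\{x\in\pm W:\tau x=-x,\ Dx=\pm x\},\qquad \g_\pm:=\spann C_\pm(W,\tau,D).
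\]
The spaces $\g_\pm$ are abelian by \cite[Prop.\ 4.3]{Ne21}, and
\[
\g(W,\tau,D):=\g_-\oplus[\g_-,\g_+]\oplus\g_+
\]
is the \emph{3-graded causal subalgebra} of \cite{Oe22}. When $D=\ad h$ with $h\in\g^\tau$, we write $h$ in place of $D$.

In this article we determine all of these subalgebras. The case of simple $\g$ is the subject of \cite[Thm.\ 1.1]{Oe22}. That theorem asserts that, for every $h\in\g^\tau$, the algebra $\g(W,\tau,h)$ is a direct sum of at most two hermitian simple Lie algebras of tube type, and it lists the possibilities. Its proof replaces $h$ by its hyperbolic part (see the proof of \cite[Cor.\ 3.10]{Oe22}). This step can change the subalgebra, and the assertion fails for general $h$.

\begin{example}\label{ex:counter}
Let $\g=\fsp(2n,\R)$, let $\tau$ be conjugation by $\diag(\mathbf 1,-\mathbf 1)$, and let $h=\diag(\frac12+B,-\frac12-B^\tran)$, where the $n\times n$ matrix $B$ is nilpotent or skew-symmetric. Up to a common sign, $C_+$ and $C_-$ consist of the off-diagonal blocks $x,y\geq0$ with $Bx+xB^\tran=0$ and $B^\tran y+yB=0$.

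For $n=2$ and $B=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, they are the rays through $x=\diag(1,0)$ and $y=\diag(0,1)$. Hence $\g(W,\tau,h)\cong\R^2$ is abelian. For $n=2m$ and skew-symmetric $B$ with $n$ distinct eigenvalues, we get $\g(W,\tau,h)\cong\fsl(2,\R)^m$.
\end{example}

To state the full answer, write $E_{r,d}$ for the simple euclidean Jordan algebra of rank $r$ whose off-diagonal Peirce spaces have dimension $d$. Thus $E_{1,d}=\R$, $E_{2,d}$ is the Minkowski space $\cM^{d+2}$, and $E_{r,d}=\Herm(r,\K)$ with $d=\dim\K$ for $r\geq3$. We also set $E_{0,d}=0$, $\cM^1=\R$ and $\cM^2=\R\oplus\R$. The Kantor--Koecher--Tits algebra of a euclidean Jordan algebra $E$ is denoted by
\[
\co(E)=E^\dagger\oplus\str(E)\oplus E .
\]
The algebras $\co(E_{r,d})$, $r\geq1$, are the hermitian simple Lie algebras of tube type. For an idempotent $c$, let $E(c):=\{x\in E:cx=x\}$.

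Choose orthogonal idempotents $c_0,c_+,c_-$ of ranks $a,b,b$ in $F=E_{a+2b,d}$ and define
\[
\fj_d(a,b):=\text{the subalgebra of $\co(F)$ generated by $F(c_0+c_+)$ and $F(c_0+c_-)^\dagger$}.
\]
Then $\fj_d(a,0)=\co(E_{a,d})$, the algebra $\fj_d(0,b)$ is abelian, and $\fj_d(a,b)$ is not reductive if $a,b\geq1$ (Remark \ref{rem:j}).

\begin{thm}\label{thm:inner}
Let $(\g,W,\tau)$ be as above, and let $\fs^1,\dots,\fs^N$ be the non-compact minimal $\tau$-invariant ideals of $\g/\rad\g$. Each of them occurs in {\rm Table \ref{tab:hyp}}. The subalgebras $\g(W,\tau,h)$, $h\in\g^\tau$, do not depend on $W$. Up to graded isomorphy, they are exactly the Lie algebras obtained as follows.
\begin{enumerate}
\item[\rm(H)] For each $\fs^j$, choose a Jordan algebra from its row in {\rm Table \ref{tab:hyp}}. Let $E$ be the direct sum of these algebras.
\item[\rm(E)] Replace each simple ideal of $E$ by an algebra from its row in {\rm Table \ref{tab:ell}}. Write the result as $\bigoplus_iE_{r_i,d_i}$ with $r_i\geq1$.
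\item[\rm(N)] For each $i$, either take $(a_i,b_i)=(r_i,0)$, or choose $a_i\geq0$ and $b_i\geq1$ with $a_i+2b_i\leq r_i$. Form $\bigoplus_i\fj_{d_i}(a_i,b_i)$.
\end{enumerate}
The elements $h$ with semisimple image in $\g/\rad\g$ yield exactly the algebras with all $b_i=0$. Those with hyperbolic image yield exactly the algebras $\co(E)$ with $E$ as in {\rm(H)}.
\end{thm}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\fs$&$\fs^\tau$&$E$&conditions ($k,\ell\geq0$)\\
\hline
$\co(E_{r,d})$&$\str(E_{r,d})$&$E_{k,d}\oplus E_{\ell,d}$&$k+\ell\leq r$\\
\hline
$\su(p,q)$&$\so(p,q)$&$E_{k,1}$&$k\leq q\leq p$\\
$\su(2p,2q)$&$\fsp(p,q)$&$E_{k,4}$&$k\leq q\leq p$\\
$\fsp(4p,\R)$&$\fsp(2p,\C)$&$E_{k,2}$&$k\leq p$\\
$\so^*(2p)$&$\so(p,\C)$&$E_{k,2}$&$2k\leq p$, $p\geq3$\\
\hline
$\so(2,p+q)$&$\so(1,p)\oplus\so(1,q)$&$E_{k,p-1}$, $E_{k,q-1}$&$k\leq2$, $p,q\geq2$\\
$\so(2,p)$&$\so(1,p)$&$0$, $\R$&$p\geq3$\\
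\hline
$\fe_{6(-14)}$&$\fsp(2,2)$&$E_{k,3}$&$k\leq2$\\
$\fe_{6(-14)}$&$\mathfrak f_{4(-20)}$&$0$, $\R$&\\
$\fe_{7(-25)}$&$\su^*(8)$&$E_{k,4}$&$k\leq3$\\
\hline
$\fh\oplus\fh$&$\fh$&$E_{k,d}$&$k\leq r$\\
\hline
\end{tabular}
\caption{The hyperbolic step. In the last row, $\fh$ is hermitian simple of real rank $r$, and $d$ is the multiplicity of its restricted roots $\pm\eps_i\pm\eps_j$, $i\neq j$.}
\label{tab:hyp}
\end{table}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline
simple ideal&replacement&conditions\\
\hline
$E_{r,1}$&$E_{r_0,1}\oplus E_{r_1,2}\oplus\dots\oplus E_{r_m,2}$&$r_0+2(r_1+\dots+r_m)=r$\\
$E_{r,2}$&$E_{r_1,2}\oplus\dots\oplus E_{r_m,2}$&$r_1+\dots+r_m=r$\\
$E_{r,4}$&$E_{r_0,4}\oplus E_{r_1,2}\oplus\dots\oplus E_{r_m,2}$&$r_0+r_1+\dots+r_m=r$\\
$\cM^n$&$\cM^{n-2j}$&$0\leq2j<n$\\
$E_{3,8}$&$E_{3,8}$, $E_{3,4}$, $E_{3,2}$, $\R\oplus\cM^{2j}$&$1\leq j\leq4$\\
\hline
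\end{tabular}
\caption{The elliptic step: kernels of derivations.}
\label{tab:ell}
\end{table}

For simple $\g$ and hyperbolic $h$ this is Oeh's result, apart from small omissions in the table of the arXiv version of \cite{Oe22}. These are the cases $p=q$ in our second and third rows, and $\fsl(2,\R)\oplus\fsl(2,\R)$ for $\fe_{7(-25)}$ in the first row. We give an independent proof of this case.

For outer derivations the radical contributes as well. Let $\fz$ be the center and $\fu$ the maximal nilpotent ideal of $\g$. Choose a $\tau$-invariant Levi subalgebra $\fs$ and put $V:=[\fs,\fu]$.

\begin{thm}\label{thm:outer}
There are unique $h\in\fs^\tau$ and $p\in V^\tau$ with $Dy=[h+p,y]$ for all $y\in\fs$. With $Z_\pm:=C_\pm(W,\tau,D)\cap\fz$, we have
\[
C_\pm(W,\tau,D)=Z_\pm+\{e^{\ad v}y:\ y\in C_\pm(W\cap\fs,\tau,h),\ v\in V^\tau,\ [p+Dv,y]=0\}.
\]
The span of the second summand does not depend on $W$. Hence $\g(W,\tau,D)$ depends on $W$ only through the central subspaces $\spann Z_\pm$.
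\end{thm}

It remains to say which algebras and cones arise in this way. An \emph{$E$-module} is a finite-dimensional real vector space $M$ with a unital Jordan homomorphism $E\to\End(M)$. We write $\Om$ for the cone of squares in $E$.

\begin{definition}\label{def:datum}
A \emph{causal datum} $\Delta$ consists of
\begin{enumerate}
\item a euclidean Jordan algebra $E$, possibly zero, and an $E$-module $M=M_+\oplus M_-$ with submodules $M_\pm$;
\item a vector space $\fz=\fz_{-1}\oplus\fz_0\oplus\fz_1$ and a symmetric bilinear map $\beta:M\times M\to\fz$ with
\[
\beta(xm,m')=\beta(m,xm')\ \ (x\in E),\qquad\spann\beta(M_+,M_-)=\fz_0;
\]
\item pointed generating cones $K_\pm\subset\fz_{\pm1}$ with $\beta(m,m)\in K_\pm\setminus\{0\}$ for $0\neq m\in M_\pm$.
\end{enumerate}
We associate to $\Delta$ the Lie algebra $\fc(\Delta):=\fz\oplus(M\times M)\oplus\co(E)$ in which $\fz$ is central and, for $x\in E$,
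\begin{equation}\label{eq:bracket}
\begin{gathered}
{}[x,(m_1,m_2)]=(xm_2,0),\qquad[x^\dagger,(m_1,m_2)]=(0,xm_1),\\
[(m_1,m_2),(m_1',m_2')]=\beta(m_1,m_2')-\beta(m_2,m_1').
\end{gathered}
\end{equation}
Its components of degree $-1,0,1$ are
\[
\fz_{-1}\oplus(0\times M_-)\oplus E^\dagger,\qquad\fz_0\oplus(M_-\times M_+)\oplus\str(E),\qquad\fz_1\oplus(M_+\times0)\oplus E.
\]
Finally, let
\begin{align*}
C_+(\Delta)&:=\{z+\tfrac12\beta(m,xm)+(xm,0)+x:\ z\in K_+,\ m\in M_+,\ x\in\Om\},\\
C_-(\Delta)&:=\{-z-\tfrac12\beta(m,xm)+(0,xm)+x^\dagger:\ z\in K_-,\ m\in M_-,\ x\in\Om\}.
\end{align*}
\end{definition}

\begin{thm}\label{thm:abstract}
The assignment $\Delta\mapsto(\fc(\Delta),C_+(\Delta),C_-(\Delta))$ induces a bijection from the isomorphy classes of causal data onto the graded isomorphy classes of triples
\[
\big(\g(W,\tau,D),\,C_+(W,\tau,D),\,C_-(W,\tau,D)\big),
\]
where $(\g,W,\tau,D)$ runs through all quadruples as above.
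\end{thm}

\begin{cor}\label{cor:abstract}
A Lie algebra is isomorphic to some $\g(W,\tau,D)$ if and only if it contains a pointed generating invariant cone and its quotient by the maximal nilpotent ideal is a (possibly empty) direct sum of hermitian simple Lie algebras of tube type.
\end{cor}

No discrete list can replace Theorem \ref{thm:abstract}. For $E=\R$, $M_-=0$ and $\dim\fz_1=2$, the map $\beta$ is a definite pencil of quadratic forms, and for $\dim M_+=4$ the cross ratio of its eigenvalues is a continuous invariant.

The motivation comes from standard subspaces. Let $U$ be a unitary representation of a Lie group $G$ with discrete kernel, and suppose that an involution of $G$ with differential $\tau$ is implemented by a conjugation $J$. Each $h\in\g^\tau$ defines the standard subspace $\mathtt V$ of vectors fixed by $Je^{\pi i\partial U(h)}$. By Neeb's theorem \cite[Thm.\ 4.4]{Ne21}, the semigroup $\{g\in G:U(g)\mathtt V\subset\mathtt V\}$ has the Lie wedge
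\[
C_-(C_U,\tau,h)\oplus\g^\tau_0(h)\oplus C_+(C_U,\tau,h),\qquad C_U:=\{x\in\g:-i\partial U(x)\geq0\}.
\]
Here $h$ need not be semisimple, and $\ad h$ may be an outer derivation of the ideal spanned by $C_U$. Theorems \ref{thm:outer} and \ref{thm:abstract} describe the cones $C_\pm$ in all of these cases.

The closest work beyond simple Lie algebras is \cite{Oe23} and \cite{NO22}. In \cite{Oe23}, Oeh describes the derivations that induce 3-gradings on admissible Lie algebras, and shows that the duals of certain coadjoint orbits meet the $(\pm1)$-eigenspaces in generating cones. The general shape of the grading of $\fc(\Delta)$ is known from there, and that of the bracket is Spindler's construction (see \cite[Ch.\ VII]{Ne00}). The dependence on $W$ is left open in the introduction of \cite{Oe23}; Theorem \ref{thm:outer} settles it. Neeb and Oeh \cite{NO22} start from one nilpotent element $x$ of an invariant cone and construct derivations with $Dx=x$. We use two of their tools: the Reduction Theorem (Lemma \ref{lem:red} below) and center-valued Hamiltonian functions (in \eqref{eq:W}). What Theorem \ref{thm:abstract} adds to these papers is the description of $C_\pm$ for every $W$, the realization of every datum, and the isomorphy criterion.

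\subsection*{Content of this article}
Section \ref{sec:prelim} collects what we need on invariant cones and computes the fixed points of elliptic and nilpotent elements of $\str(E)$ in a symmetric cone. In Section \ref{sec:levi} we prove Theorem \ref{thm:outer} and reduce the inner case to a Levi subalgebra. Hyperbolic elements are treated in Section \ref{sec:hyp}. Sections \ref{sec:proof1} and \ref{sec:proof2} contain the proofs of Theorems \ref{thm:inner} and \ref{thm:abstract}.

\subsection*{Notation}
\begin{itemize}
\item $\g^{\pm\tau}$ are the eigenspaces of $\tau$. The $\lambda$-eigenspaces of $D$ and $\ad h$ are $\g_\lambda(D)$ and $\g_\lambda(h)$.
\item $\Inn(\fh)$ is the group generated by $e^{\ad\fh}$. Numbered references to \cite{Oe22} and \cite{NO22} follow the arXiv versions.
\end{itemize}

\section{Invariant cones and euclidean Jordan algebras}\label{sec:prelim}

\subsection{Invariant cones}

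We use two standard results.
\begin{itemize}
\item[(F1)] A simple Lie algebra contains a non-zero pointed invariant cone if and only if it is hermitian. Up to sign, any two such cones contain the same nilpotent elements (\cite[Thm.\ 7.25]{HN93}, \cite[Thm.\ III.9]{HNO94}).
\item[(F2)] A fully reducible group of automorphisms, such as an abelian group of semisimple automorphisms, leaves some Levi subalgebra invariant (\cite{Mo56}).
\end{itemize}
In this subsection $W\subset\g$ is a pointed generating invariant cone, $\fs$ is any Levi subalgebra, and $V=[\fs,\fu]$. Complete reducibility gives
\[
\fu=\fz_\fu(\fs)\oplus V,\qquad\fz\cap V=0,\qquad[\fs,\g]=\fs\oplus V,
\]
and no non-zero element of $\fs\oplus V$ commutes with $\fs$. The first lemma is well known.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Let $\ad k$ be diagonalizable over $\R$. For $w\in W$, the non-zero components of $w$ with the largest and the smallest eigenvalue lie in $W$. If $\lambda$ is the largest or the smallest eigenvalue of $\ad k$, then $W\cap\g_\lambda(k)$ spans $\g_\lambda(k)$.
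\item We have $[\fu,\fu]\subset\fz$. For $u\in\fu$ and $w\in W$, the element $[u,[u,w]]$ lies in $W\cap\fz$, and it vanishes only if $[u,w]=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Pass to the limit in $e^{-t\lambda}e^{t\ad k}w$ for $t\to\pm\infty$.

(b) If $u$ lies in an abelian ideal, then $W$ contains $w+\R[u,w]$, so $[u,w]=0$. Thus abelian ideals are central. If $\fu$ had nilpotency class $c\geq3$, the $(c-1)$-st term of its lower central series would be an abelian ideal which is not central. So $[\fu,\fu]$ is abelian, hence central. The rest follows from
\[
e^{t\ad u}w=w+t[u,w]+\tfrac12t^2[u,[u,w]]\in W\qquad(t\in\R).\qedhere
\]
\end{proof}

The next lemma is a version of \cite[Thm.\ 3.2, Cor.\ 3.4]{NO22}.

\begin{lem}\label{lem:red}
Let $x=u+y\in W$ with $u\in\fu$ and $y\in\fs$, and suppose that $[h,y]=\pm y$ for some $h\in\fs$. Then $u\in\fz\oplus V$, and its $V$-component has the form $[v,y]$ with $v\in V$. For every such $v$,
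\[
x=z+e^{\ad v}y\quad\text{with}\quad z\in W\cap\fz.
\]
Moreover, $y$ and its components in the simple ideals of $\fs$ lie in $W$.
\end{lem}
\begin{proof}
Choose $f\in\fz^*$ positive on $(W\cap\fz)\setminus\{0\}$. The form $f([\cdot,\cdot])$ on $\fu/\fz$ is $\fs$-invariant. It is non-degenerate: if $f([q,\fu])=0$, then $f([q,[q,w]])=0$ for all $w\in W$, so $q\in\fz$ by Lemma \ref{lem:basic}(b).

Let $q\in\fu$ with $[q,y]\in\fz$. Then $[q,y]\in\fz\cap V=0$. So $[q,x]=[q,u]$ is central, and it vanishes by Lemma \ref{lem:basic}(b). Hence, in $\fu/\fz$, the class of $u$ is orthogonal to the kernel of $\ad y$, and therefore lies in its image. This gives $u\in\fz+[v,y]$ with $v\in V$. For every such $v$ we get $e^{-\ad v}x=z+y\in W$ with $z\in\fz$.

The group $e^{\R\ad h}$ fixes $z$ and rescales $y$, so $z,y\in W$. The component of $h$ in a simple ideal rescales only the corresponding component of $y$, which therefore lies in $W$.
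\end{proof}

\begin{lem}\label{lem:meets}
Every non-compact simple ideal $\fs'$ of $\fs$ meets $W$ non-trivially. In particular, it is hermitian.
\end{lem}
\begin{proof}
Take a hyperbolic $k\in\fs'$ such that the largest eigenvalue of $\ad k$ on $\g$ is $1$. By Lemma \ref{lem:basic}(a), there is a non-zero $x\in W\cap\g_1(k)\subset\fs'\oplus V$. By Lemma \ref{lem:red}, its $\fs'$-component lies in $W$. This component is non-zero, since otherwise $x$ would be central.
\end{proof}

\subsection{Euclidean Jordan algebras}

We refer to \cite{FK94} for the following facts. Let $E$ be a euclidean Jordan algebra with unit $e$. The semisimple Lie algebra $\co(E)$ is 3-graded by an element $h_E$. It has a Cartan involution $\theta$ with $x^\dagger=-\theta x$ for $x\in E$, and $\str(E)=\der(E)\oplus L(E)$ is the corresponding Cartan decomposition. We have $[e,e^\dagger]=2h_E$ and
\begin{equation}\label{eq:kkt}
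[[x,y^\dagger],z]=2\big(x(yz)+(xy)z-y(xz)\big),\qquad x^\dagger=-\tfrac12(\ad e^\dagger)^2x.
\end{equation}
The group $\Inn(\str(E))$ is transitive on the interior $\Omega$ of $\Om$, and $\der(E)$ is the annihilator of $e$ in $\str(E)$. The faces of $\Om$ are the cones $\Om\cap E(c)$, where $c$ is an idempotent. Each maximal abelian subspace of $L(E)$ is spanned by the operators $L(c_i)$ of a Jordan frame, and its weight spaces in $E$ are the Peirce spaces. The dimensions of these spaces determine $E$.

If $F\subset E$ is a subalgebra, then $F$ and $F^\dagger$ generate a copy of $\co(F)$. The Jordan frames of a simple algebra are conjugate, so $\fj_d(a,b)$ is well defined. Finally, we need the link with invariant cones.
\begin{itemize}
\item[(F3)] Let $\fs$ be a semisimple 3-graded Lie algebra generated by $\fs_{\pm1}$, and let $W\subset\fs$ be a pointed invariant cone such that $W\cap\fs_1$ spans $\fs_1$. Then $\fs=\co(E)$ with $W\cap\fs_1=\Om$ and $(-W)\cap\fs_{-1}=\Om^\dagger$. Any Cartan involution that reverses the grading can serve as $\theta$. Conversely, $\Om$ generates a pointed invariant cone in $\co(E)$.
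\end{itemize}
For simple $\fs$ see \cite[Sec.\ V]{HNO94} or \cite[Lem.\ 2.6, Lem.\ 2.28]{Oe22}; these lemmas do not involve the step mentioned in the introduction. The general case follows because the grading elements of the simple ideals split $W\cap\fs_{\pm1}$, as in Lemma \ref{lem:red}.

\begin{lem}\label{lem:module}
For every $E$-module $M$, the first line of \eqref{eq:bracket} defines a representation of $\co(E)$ on $M\times M$. Consequently, $\fc(\Delta)$ is a 3-graded Lie algebra.
\end{lem}
\begin{proof}
By \eqref{eq:kkt}, the given maps on $E$ and $E^\dagger$ preserve triple brackets. Hence their graphs generate a perfect central extension of $\co(E)$ inside $\co(E)\oplus\mathfrak{gl}(M\times M)$. As $\co(E)$ is semisimple, this extension is the graph of a representation. The identity $\beta(xm,m')=\beta(m,xm')$ says that the bracket on $M\times M$ is invariant under $E$ and $E^\dagger$, which gives the Jacobi identity. The grading is read off from \eqref{eq:bracket}.
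\end{proof}

\subsubsection{Elliptic elements}

\begin{prop}\label{prop:ell}
Let $k\in\str(E)$ be elliptic in $\co(E)$. Then $k$ is conjugate under $\Inn(\str(E))$ to a derivation. For $k\in\der(E)$, the elements of $\Om\cup\Om^\dagger$ commuting with $k$ generate $\co(\ker k)$. If $E$ is simple, the algebras $\ker k$ that occur are exactly those in {\rm Table \ref{tab:ell}}.
\end{prop}
\begin{proof}
The relatively compact group $e^{\R k}$ fixes a point of $\Omega$, and after conjugation this point is $e$. Then $k\in\der(E)$, and $\ker k$ is a subalgebra with cone of squares $\Om\cap\ker k$. Since $\theta k=k$, the second claim follows.

On $\Herm(r,\K)$ with $\K=\R,\C,\mathbb H$, the derivations are the commutators with skew-hermitian matrices. By the spectral theorem, the commutant of such a matrix is a sum of complex matrix algebras and, for $\K\neq\C$, the $\K$-matrix algebra of its kernel. Its hermitian part gives the first three rows. The fourth row follows from $\der(\cM^n)=\so(n-1)$.

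For $E_{3,8}$, we may assume that $k=(t_1,\dots,t_4)$ lies in a Cartan subalgebra of the algebra $\so(8)\subset\mathfrak f_4=\der(E)$ that annihilates a Jordan frame. The off-diagonal Peirce spaces are the vector representation, with weights $\pm t_i$, and the two half-spin representations, with weights $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$. So $\ker k$ has rank $3$, and its off-diagonal Peirce spaces have even dimension. For $k\neq0$ these dimensions are less than $8$. This leaves $E_{3,4}$, $E_{3,2}$, and $\R\oplus\cM^{2j}$ with $1\leq j\leq4$. The first two occur for $k=(1,1,0,0)$ and $k=(1,1,2,0)$. The last occurs if $j-1$ coordinates vanish and the others are linearly independent over $\mathbb Q$.
\end{proof}

\subsubsection{Nilpotent elements}

\begin{prop}\label{prop:nil}
Let $F=E_{r,d}$, and let $0\neq n\in\str(F)$ be nilpotent in $\co(F)$. Then the elements of $\Om\cup\Om^\dagger$ commuting with $n$ generate a copy of $\fj_d(a,b)$ with $b\geq1$ and $a+2b\leq r$. Every such pair $(a,b)$ occurs.
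\end{prop}
\begin{proof}
We regard $\str(F)$ as an algebra of operators on $F$. Put
\[
n':=-\theta n,\qquad P:=\Om\cap\ker n,\qquad P':=\Om\cap\ker n'.
\]
The elements in the statement form the set $P\cup(P')^\dagger$.

{\bf Step 1:} $P$ and $P'$ are faces. Let $x\in P$ and $0\leq y\leq x$. The polynomial curve $s\mapsto e^{sn}y$ stays in the compact order interval $[0,x]$, so $ny=0$. The same argument applies to $n'$. Hence $P=\Om\cap F(c)$ and $P'=\Om\cap F(c')$ for idempotents $c,c'$.

{\bf Step 2:} The relative position of $c$ and $c'$. After conjugation, $(H,n,n')$ is an $\fsl_2$-triple with $H=L(t)$ for some $t\in F$ (\cite[Thm.\ 9.4.1]{CM93}). The group $e^{\R H}$ preserves $P$, so $tc\in F(c)$. Thus $t$ has no Peirce $\frac12$-component with respect to $c$, and $H$ acts on $F(c)$ as $L(tc)$.

The spectral decomposition of $tc$ in $F(c)$ writes $c$ as a sum of orthogonal idempotents which are eigenvectors of $H$. They lie in $\ker n$, so their eigenvalues are non-negative. Write $c=c_0+c_+$, where $c_0$ belongs to the eigenvalue $0$ and $c_+$ collects the positive eigenvalues. Then $F(c)\cap\ker H=F(c_0)$. In the same way $c'=c_0'+c_-$, where $c_-$ collects negative eigenvalues.

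Since $H$ and $n$ annihilate $c_0$, so does $n'$. Hence $c_0\in F(c')\cap\ker H=F(c_0')$, and $c_0=c_0'$ by symmetry. As $H$ is symmetric, $c_0,c_+,c_-$ are pairwise orthogonal. The automorphism $\exp(\frac\pi2(n-n'))$ of $F$ maps $P$ onto $P'$, so $c_+$ and $c_-$ have the same rank $b$.

The largest spectral value of $t$ is the largest eigenvalue of $H$, and it is positive. Its spectral idempotent lies in $P$, so $b\geq1$. With $a$ the rank of $c_0$, we have $a+2b\leq r$ and $F(c_0+c_++c_-)\cong E_{a+2b,d}$. This proves the first claim.

{\bf Step 3:} Existence. For $r=2$ the only pair is $(0,1)$, and any non-zero nilpotent element realizes it. Let $r\geq3$, so that $F=\Herm(r,\K)$. Choose a real nilpotent $r\times r$ matrix $B$ in Jordan form with $a$ blocks of size $1$ and $b$ blocks of size at least $2$. Put $nx:=Bx+xB^\tran$; then $n'$ corresponds to $B^\tran$.

The faces $P,P'$ are invariant under the automorphisms of the real algebra $\K$, so $c,c'$ are real matrices. For a real matrix $x\geq0$, the equation $nx=0$ makes the polynomial $e^{sB}x^{1/2}$ bounded, and so it is equivalent to $Bx=0$. Hence $c$ and $c'$ are the orthogonal projections onto $\ker B$ and $\ker B^\tran$. They are diagonal, of rank $a+b$, and have exactly $a$ non-zero entries in common.
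\end{proof}

\begin{rem}\label{rem:j}
Choose a Jordan frame of $F=E_{a+2b,d}$ adapted to $c_0,c_+,c_-$, with index sets $I_0,I_+,I_-$. Then $\fj_d(a,b)$ is generated by the root spaces of $\eps_i+\eps_j$ with $i,j\in I_0\cup I_+$, and of $-\eps_i-\eps_j$ with $i,j\in I_0\cup I_-$. For $a=0$ these commute. For $a,b\geq1$, their brackets add $\str(F(c_0))$ and the root spaces of $\eps_i-\eps_j$, where $i\in I_0\cup I_+$ and $j\in I_0\cup I_-$ are not both in $I_0$. So $\fj_d(a,b)$ has the Levi subalgebra $\co(E_{a,d})$ and a two-step nilpotent radical of dimension $4abd+\dim E_{2b,d}$.
\end{rem}

\section{The 3-graded causal subalgebras}

\subsection{Reduction to a Levi subalgebra}\label{sec:levi}

Let $\fs$ be a $\tau$-invariant Levi subalgebra, which exists by (F2), and identify $\fs^1,\dots,\fs^N$ with ideals of $\fs$. Let $h\in\fs^\tau$ have components $h^j\in\fs^j$. Elements of $\fs_{\pm1}(h)$ are nilpotent, so they have no components in compact ideals. Lemma \ref{lem:red} therefore gives
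\begin{equation}\label{eq:split}
C_\pm(W\cap\fs,\tau,h)=\sum_jC_\pm(W\cap\fs^j,\tau,h^j).
\end{equation}
By Lemma \ref{lem:meets}, the cone $W\cap\fs^j$ is generating in $\fs^j$.

\begin{proof}[Proof of Theorem \ref{thm:outer}]
By Whitehead's Lemma, $D|_\fs=\ad(h+p)|_\fs$ for a unique element $h+p\in\fs\oplus V$. Uniqueness implies that $\tau$ fixes $h$ and $p$. Derivations map the radical into $\fu$, so $D\g\subset\fu+\fs$. For $v\in V$, the operator $[D,\ad v]=\ad(Dv)$ commutes with $\ad v$ by Lemma \ref{lem:basic}(b). Hence, for $y\in\fs$,
\begin{equation}\label{eq:conj}
De^{\ad v}y=e^{\ad v}\big([h,y]+[p+Dv,y]\big).
\end{equation}
This proves the inclusion ``$\supset$''.

Let $x\in C_\pm(W,\tau,D)$. Then $x=\pm Dx\in\fu+\fs$, and its $\fs$-component $y$ satisfies $[h,y]=\pm y$ and $\tau y=-y$. Apply Lemma \ref{lem:red} to $\pm x$. The $V$-component $[v,y]$ of $x$ lies in $\g^{-\tau}$, so $[\tau v,y]=[v,y]$, and we may take $v\in V^\tau$. Thus $x=z+e^{\ad v}y$ with $y\in C_\pm(W\cap\fs,\tau,h)$ and $z\in(\pm W)\cap\fz^{-\tau}$. By \eqref{eq:conj}, the equation $Dx=\pm x$ becomes
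\[
(Dz\mp z)+[p+Dv,y]=0.
\]
The two summands lie in $\fz$ and $V$, so both vanish. This proves the formula.

Now let $(v,y)$ be as in the formula. Put $q:=p+Dv$ and write $y=\sum_jy^j$ according to \eqref{eq:split}. The elements $[q,[q,y^j]]$ lie in $\pm W$ and have sum zero. So they vanish, and $[q,y^j]=0$ by Lemma \ref{lem:basic}(b). To span the second summand, it therefore suffices to use elements $y$ lying in a single $\fs^j$.

Finally, a change of $W$ alters $C_\pm(W\cap\fs^j,\tau,h^j)$ at most by a sign. If $\fs^j$ is simple, this follows from (F1) and Lemma \ref{lem:meets}. Otherwise $\fs^j=\fs'\oplus\tau\fs'$ with $\fs'$ simple. The cone then consists of the elements $y'-\tau y'$ with $y'\in(\pm W)\cap\fs'_{\pm1}(h)$, and we apply (F1) to $\fs'$.
\end{proof}

\begin{cor}\label{cor:levi}
Suppose that $\pm1$ are not eigenvalues of $D|_\fz$, as is the case for inner $D$. Choose $\fs$ invariant under $\tau$ and under the semisimple part $D_s$ of $D$, which is possible by {\rm(F2)}. Then
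\[
C_\pm(W,\tau,D)=C_\pm(W\cap\fs,\tau,h).
\]
\end{cor}
\begin{proof}
The derivation $D_s$ preserves $\fs$ and $V$. It commutes with $D$, so $D_s(h+p)$ commutes with $\fs$, and hence $D_sp=0$. On $\fs\cong\g/\rad\g$ it is the semisimple part of $\ad h$.

Let $y\in C_\pm(W\cap\fs,\tau,h)$, so that $D_sy=\pm y$. For $u\in V\cap\ker D_s$ we have $[u,[u,y]]\in\fz_{\pm1}(D_s)=0$, and so $[u,y]=0$. Taking $u=p$ gives $Dy=\pm y$, which is the inclusion ``$\supset$''.

Conversely, let $x\in C_\pm(W,\tau,D)$. Since $Z_\pm=0$, we have $x=e^{\ad v}y$ with $y$ as above. Its $V$-component $[v,y]$ lies in $\g_{\pm1}(D_s)$. It therefore equals $[u,y]$, where $u$ is the component of $v$ in $\ker D_s$. Hence $[v,y]=0$ and $x=y$.
\end{proof}

\subsection{Hyperbolic elements}\label{sec:hyp}

\begin{prop}\label{prop:hyp}
Let $\g$ be semisimple and non-compact, with no $\tau$-invariant ideals other than $0$ and $\g$. Then $(\g,\g^\tau)$ occurs in {\rm Table \ref{tab:hyp}}. For hyperbolic $h\in\g^\tau$, we have $\g(W,\tau,h)=\co(E)$ with $C_+=\Om$ and $C_-=\Om^\dagger$, where $E$ is listed in the corresponding row. Every listed $E$ occurs.
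\end{prop}
\begin{proof}
By Lemma \ref{lem:meets}, either $\g=\fh\oplus\fh$ with $\fh$ hermitian and $\tau$ the flip, or $\g$ is hermitian simple. In the second case $(\g,\tau)$ is compactly causal, and the first ten rows are the list of such pairs in \cite[Thm.\ 3.2.8]{HO97}.

{\bf Step 1:} Coordinates. Let $\theta$ be a Cartan involution commuting with $\tau$, and put $\fp:=\g^{-\theta}$. It is inner, so $\theta W=W$. Choose a maximal abelian $\fb\subset\fp^\tau$ and a maximal abelian $\fa\subset\fp$ containing $\fb$. Then $\fa$ is $\tau$-invariant. The restricted roots of each simple ideal form a system of type $C$ or $BC$. Let $\pm2\eps_1,\dots,\pm2\eps_r$ be the long roots of $\g$, and let $H_k$ be the coroot of $2\eps_k$. The spaces $\g^{\pm2\eps_k}=\g_{\pm2}(H_k)$ are one-dimensional. By Lemma \ref{lem:basic}(a), each is spanned by an element of $W$.

The involution $\tau$ permutes the elements $\pm H_k$. Suppose that $\tau H_k=-H_k$, and let $0\neq X\in W\cap\g^{2\eps_k}$. Then $\tau\theta$ preserves $\R X$ and reverses $W$, so $\tau\theta X=-X$. Hence $X-\theta X\in\fp^\tau$. It commutes with $\fb\subset\ker\eps_k$, contradicting maximality.

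So, after changing signs, $\tau$ permutes the $H_k$. The sums $K_1,\dots,K_s$ over the orbits form a basis of $\fb$; let $\delta_1,\dots,\delta_s$ be the dual basis. After conjugation by $\Inn(\g^\tau)$ we have $h=\sum_i\lambda_iK_i$. Put
\[
I:=\{i:|\lambda_i|=\tfrac12\},\qquad h_I:=\sum_{i\in I}\lambda_iK_i,\qquad\gamma_i:=2\lambda_i\delta_i\quad(i\in I).
\]

{\bf Step 2:} The cones. The element $-\mathbf 1$ of the group $\mathrm{SL}(2,\R)$ attached to $2\eps_k$ acts on $\g_{\pm1}(H_k)$ by $-1$. Hence $W\cap\g_{\pm1}(H_k)=0$.

Let $x\in W\cap\g_1(h)$ and $|\eps_k(h)|\neq\frac12$. Then $x$ has no components in $\g_{\pm2}(H_k)$. By Lemma \ref{lem:basic}(a), it has none in $\g_{\pm1}(H_k)$ either, so $[H_k,x]=0$. This shows $x\in\g_1(h_I)$. Conversely, the roots with value $1$ on $h_I$ vanish on $h-h_I$, so $\g_1(h_I)\subset\g_1(h)$.

No eigenvalue of $\ad h_I$ exceeds $1$, so $W\cap\g_1(h_I)$ spans $\g_1(h_I)$. As $-\tau$ preserves this cone,
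\begin{equation}\label{eq:peirce}
\g_+=\bigoplus_{i\leq j\text{ in }I}(\g^{\gamma_i+\gamma_j})^{-\tau},\qquad\g_-=\theta\g_+,
\end{equation}
where the superscripts are weights of $\fb$.

{\bf Step 3:} The Jordan algebra. The algebra $\fc:=\g(W,\tau,h)$ is $\theta$-invariant, hence reductive. Its center is graded, and $[x,\theta x]\neq0$ for $0\neq x\in\g_\pm$. Since also $\fc_0\subset[\fc,\fc]$, it is semisimple. By (F3), $\fc=\co(E)$ with $E=\g_+$, $C_+=\Om$ and $C_-=\Om^\dagger$.

For $i\in I$, choose a non-zero $X\in W$ in a long root space of $\fb$-weight $2\gamma_i$. Then $x:=X-\tau X\in C_+$, and $[x,\theta x]$ is a non-zero multiple of $K_i$. So $\fb_I:=\spann\{K_i:i\in I\}$ lies in $\fc_0\cap\fp=L(E)$.

For $j\notin I$, the element $K_j$ commutes with $\fc$ and is therefore orthogonal to $\fc$ under the Killing form. Since $\fc_0\subset\g^\tau$, the maximality of $\fb$ shows that $\fb_I$ is maximal abelian in $L(E)$. Hence $E$ has rank $|I|$, and \eqref{eq:peirce} is a Peirce decomposition. Its diagonal spaces belong to the extreme weights $2\gamma_i$. For $i\neq j$, the Peirce space of weight $\gamma_i+\gamma_j$ has dimension $m-m^\tau$, where $m$ and $m^\tau$ are the multiplicities of this weight in $\g$ and in $\g^\tau$.

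{\bf Step 4:} The multiplicities. All sets $I$ and all signs $\gamma_i=\pm\delta_i$ occur, so it remains to compute $m-m^\tau$. There is nothing to compute if $s=1$, which covers $\g^\tau=\so(1,p)$ and $\g^\tau=\mathfrak f_{4(-20)}$.

In the first row we may assume $\g^\tau=\g_0(\frac12\sum_kH_k)$. Then $m-m^\tau$ is $d$ if $\lambda_i=\lambda_j$, and $0$ otherwise. In the last row $m-m^\tau=2d-d$.

In rows two to five, the $\pm\delta_i$ are the non-zero weights of the defining representation, so they are the standard coordinates for $\g^\tau$. We have $s=r$ in rows two and five. In rows three and four $s=r/2$, so four roots of $\fa$ restrict to $\gamma_i+\gamma_j$. The values of $m-m^\tau$ in rows two to five are, in order,
\[
2-1,\qquad4\cdot2-4,\qquad4\cdot1-2,\qquad4-2.
\]

In the three remaining rows $s=r$. The long root spaces are $\tau$-invariant lines meeting $W$, so $\tau=-1$ on them, and the $\pm2\eps_k$ are not roots of $\g^\tau$.
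\begin{itemize}
\item The roots of $\so(1,p)\oplus\so(1,q)$ are thus $\pm(\eps_1+\eps_2)$ and $\pm(\eps_1-\eps_2)$, with multiplicities $p-1$ and $q-1$ in some order. Here $m=p+q-2$.
\item The four long roots of $\fsp(2,2)$ are $\pm\eps_1\pm\eps_2$, so $m-m^\tau=6-3$.
\item The twelve roots of $\su^*(8)$ are $\pm\eps_k\pm\eps_\ell$, so $m-m^\tau=8-4$.\qedhere
\end{itemize}
\end{proof}

\subsection{The proof of Theorem \ref{thm:inner}}\label{sec:proof1}

For inner derivations $Z_\pm=0$, so the independence of $W$ follows from Theorem \ref{thm:outer}. By Corollary \ref{cor:levi} and \eqref{eq:split}, the algebra $\g(W,\tau,h)$ is isomorphic to the direct sum of the algebras $\fs^j(W\cap\fs^j,\tau,h^j)$, where the $h^j$ are the components of the image of $h$ in $\g/\rad\g$. Every choice of the $h^j\in(\fs^j)^\tau$ occurs. We may thus assume that $\g$ is as in Proposition \ref{prop:hyp}.

Let $h=h_h+h_e+h_n$ be the decomposition into commuting hyperbolic, elliptic and nilpotent parts. By uniqueness, all three lie in $\g^\tau$, and
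\begin{equation}\label{eq:jordan}
C_\pm(W,\tau,h)=C_\pm(W,\tau,h_h)\cap\ker\ad h_e\cap\ker\ad h_n.
\end{equation}
By Proposition \ref{prop:hyp}, $\g(W,\tau,h_h)=\co(E)$ with $E$ as in (H).

The group $e^{\R\ad h_e}$ preserves $W$, commutes with $\tau$ and fixes $h_h$. So $\ad h_e$ restricts to a derivation of degree zero of the semisimple algebra $\co(E)$. This derivation is given by an elliptic $k\in\str(E)$. By Proposition \ref{prop:ell}, applied to each simple ideal, $\g(W,\tau,h_h+h_e)=\co(F)$ with $F$ as in (E). The two cones are the cone of squares in $F$ and its image in $F^\dagger$.

For the same reason, $\ad h_n$ acts on $\co(F)$ as a nilpotent element $n\in\str(F)$. We apply \eqref{eq:jordan} and Proposition \ref{prop:nil} to each simple ideal of $F$, taking $(a_i,b_i)=(r_i,0)$ where the component of $n$ vanishes. This shows that $\g(W,\tau,h)$ is as in (N).

Conversely, fix choices in (H), (E) and (N). The three propositions provide, in turn,
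\begin{itemize}
\item a hyperbolic $h_h\in\g^\tau$ with $\g(W,\tau,h_h)=\co(E)$;
\item an element $k\in\der(E)\subset\co(E)$ with the prescribed kernel $F$;
\item a nilpotent $n\in\str(F)\subset\co(F)$ with the prescribed pairs $(a_i,b_i)$.
\end{itemize}
Both $k$ and $n$ lie in $[\g_1^{-\tau}(h_h),\g_{-1}^{-\tau}(h_h)]$, so they are $\tau$-fixed and commute with $h_h$. Also $[k,n]=0$, because $k$ centralizes $\co(F)$. Elliptic and nilpotent elements of a semisimple subalgebra remain elliptic and nilpotent in $\g$. So \eqref{eq:jordan} applies to $h:=h_h+k+n$ and gives the prescribed algebra.

The last two assertions of the theorem are the cases $h_n=0$ and $h_e=h_n=0$. \qed

\subsection{The proof of Theorem \ref{thm:abstract}}\label{sec:proof2}

\begin{lem}\label{lem:structure}
Let $\fc=\fu\rtimes\co(E)$, where $\fu$ is the maximal nilpotent ideal, and let $W\subset\fc$ be a pointed generating invariant cone containing $\Om$ and $-\Om^\dagger$. Then $\fu=\fz\oplus V$. Moreover, $V\cong M\times M$ for an $E$-module $M$, and the bracket is given by \eqref{eq:bracket}. The map $\beta$ is symmetric and satisfies $\beta(xm,m')=\beta(m,xm')$, and $\beta(m,m)\in W\setminus\{0\}$ for $m\neq0$.
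\end{lem}
\begin{proof}
If $u\in\fu$ commutes with $\co(E)$, then $[u,\fc]\subset[\fu,\fu]\subset\fz$. By Lemma \ref{lem:basic}(b), $u$ is central. Hence $\fu=\fz\oplus V$.

Let $u\in V_\lambda(h_E)$ and $x\in\Om$. The central element $[u,[u,x]]$ has eigenvalue $2\lambda+1$. So $[u,x]=0$ unless $\lambda=-\frac12$. Likewise $[u,x^\dagger]=0$ unless $\lambda=\frac12$. Since $V$ contains no non-zero $\co(E)$-invariants, only the eigenvalues $\pm\frac12$ occur.

Put $M:=V_{-1/2}(h_E)$. The map $\ad e:M\to V_{1/2}(h_E)$ has the inverse $\ad e^\dagger$. We identify $(m_1,m_2)$ with $[e,m_1]+m_2$ and define
\[
xm:=[e^\dagger,[x,m]],\qquad\beta(m,m'):=[[e,m],m'].
\]
Then $x\in E$ and $e^\dagger$ act on $M\times M$ by the block matrices $\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The identity $xy=\frac12[[x,e^\dagger],y]$ shows that $M$ is an $E$-module, and \eqref{eq:kkt} shows that $x^\dagger$ acts by $\left(\begin{smallmatrix}0&0\\x&0\end{smallmatrix}\right)$.

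The spaces $V_{\pm1/2}(h_E)$ are abelian, since their brackets are central and have eigenvalue $\pm1$. Expanding $[x,[m,m']]=0$ gives $\beta(xm,m')=\beta(xm',m)$. For $x=e$ this is the symmetry of $\beta$, and the other identity follows. Finally, $\beta(m,m)=[m,[m,e]]$, so Lemma \ref{lem:basic}(b) applies.
\end{proof}

\begin{prop}\label{prop:onto}
Every triple $(\g(W,\tau,D),C_+,C_-)$ comes from a causal datum. Its cones $K_\pm$ are the intersections of $W$ with the components of degree $\pm1$ of the center of $\g(W,\tau,D)$.
\end{prop}
\begin{proof}
Put $\fc:=\g(W,\tau,D)$. The span of $W\cap\fc$ is an ideal of $\fc$ containing $\fc_{\pm1}$, so it equals $\fc$. We may therefore assume $\g=\fc$. Then $D$ is the grading derivation and $\tau=(-1)^{\deg}$.

Choose a graded Levi subalgebra $\fs$ by (F2), and let $\fr$ be the radical. We have $\fr_{\pm1}\subset D\fr\subset\fu$. From $\fc_0=[\fc_1,\fc_{-1}]$ we get $\fr_0\subset[\fr_1,\fc_{-1}]+[\fc_1,\fr_{-1}]\subset\fu$. Hence $\fr=\fu$. The algebra $\fs$ is generated by $\fs_{\pm1}$, and $W\cap\fs_1$ spans $\fs_1$ by Lemma \ref{lem:red}. So $\fs=\co(E)$ by (F3), and Lemma \ref{lem:structure} applies.

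The derivation $D-\ad h_E$ commutes with $\ad\fs$, so it acts on $M$ as a diagonalizable module endomorphism. If $\alpha$ is an eigenvalue, then both $\alpha\pm\frac12$ are eigenvalues of $D$. Thus $\alpha=\pm\frac12$, and we let $M_\pm$ be the eigenspaces. The grading is then the one in Definition \ref{def:datum}. We have $\beta(M_\pm,M_\pm)\subset\fz_{\pm1}$, and $\fc_0=[\fc_1,\fc_{-1}]$ implies that $\beta(M_+,M_-)$ spans $\fz_0$.

Put $K_\pm:=W\cap\fz_{\pm1}$. In Theorem \ref{thm:outer} we now have $p=0$ and $V^\tau=M_-\times M_+\subset\ker D$, so the condition $[p+Dv,y]=0$ always holds. For $v=-(m_-,m_+)$ and $x\in\Om$,
\[
e^{\ad v}x=\tfrac12\beta(m_+,xm_+)+(xm_+,0)+x,\qquad e^{\ad v}x^\dagger=-\tfrac12\beta(m_-,xm_-)+(0,xm_-)+x^\dagger.
\]
So $C_\pm$ have the stated form. Since $\beta(m,xm)=\beta(x^{1/2}m,x^{1/2}m)$, their central components lie in $\pm K_\pm$. Hence $K_\pm$ spans $\fz_{\pm1}$.
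\end{proof}

\begin{prop}\label{prop:exist}
Let $\Delta$ be a causal datum, let $D$ be the grading derivation of $\fc:=\fc(\Delta)$, and put $\tau:=(-1)^{\deg}$. Then there is a pointed generating invariant cone $W\subset\fc$ with $\tau W=-W$ and $e^{\R D}W=W$, such that $C_\pm(W,\tau,D)=C_\pm(\Delta)$ and $\fc(W,\tau,D)=\fc$.
\end{prop}
\begin{proof}
Choose a norm on $\fz_0$ and functionals $f_\pm\in\fz_{\pm1}^*$ which are positive on $K_\pm\setminus\{0\}$. The forms $f_\pm\circ\beta$ are positive definite on $M_\pm$. So there is $\kappa>0$ with
\[
\|2\beta(m_+,m_-)\|^2\leq\kappa\,f_+(\beta(m_+,m_+))\,f_-(\beta(m_-,m_-))\qquad(m_\pm\in M_\pm).
\]
The geometric mean is concave, so
\[
K:=\{z_1+z_0+z_{-1}:\ z_{\pm1}\in K_\pm,\ \|z_0\|^2\leq\kappa f_+(z_1)f_-(z_{-1})\}
\]
is a pointed cone. It is invariant under $e^{\R D}$ and $-\tau$, it contains $\beta(m,m)$ for all $m\in M$, and $K\cap\fz_{\pm1}=K_\pm$.

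Put $\fs:=\co(E)$ and $V:=M\times M$. Let $W_\fs\subset\fs$ be the invariant cone generated by $\Om$. It is pointed by (F3), and it is invariant under $e^{\R D}$ and $-\tau$. Define
\begin{equation}\label{eq:W}
W:=\{w\in\fc:\ \pr_\fs w\in W_\fs\ \text{ and }\ \pr_\fz(e^{\ad v}w)\in K\text{ for all }v\in V\}.
\end{equation}
This cone is invariant under $e^{\ad V}$, because $e^{\ad v}e^{\ad v'}=e^{\ad(v+v')}$. The automorphisms in $\Inn(\fs)$ and $e^{\R D}$, as well as $\tau$, preserve the decomposition $\fz\oplus V\oplus\fs$. Hence $W$ is invariant under $\Inn(\fc)$, $e^{\R D}$ and $-\tau$.

If $\pm w\in W$, then $w=z+v_0\in\fz\oplus V$ and $z+[v,v_0]=0$ for all $v\in V$. As $\beta(m,m)\neq0$ for $m\neq0$, this forces $w=0$. So $W$ is pointed.

Clearly $W\cap\fz=K$. For $x\in\Om$ and $v=(m_1,m_2)$, the central components of $e^{\ad v}x$ and $-e^{\ad v}x^\dagger$ are $\frac12\beta(m_2,xm_2)$ and $\frac12\beta(m_1,xm_1)$, which lie in $K$. So $W$ contains $\Om$ and $-\Om^\dagger$, and by invariance it contains $\pm C_\pm(\Delta)$. These sets span $\fc_{\pm1}$. By \eqref{eq:bracket} and Definition \ref{def:datum}(b), we have $[\fc_1,\fc_{-1}]=\fc_0$. Hence $W$ is generating and $\fc(W,\tau,D)=\fc$. The last paragraph of the proof of Proposition \ref{prop:onto} now gives $C_\pm(W,\tau,D)=C_\pm(\Delta)$.
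\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Isomorphic data give isomorphic triples. By Propositions \ref{prop:exist} and \ref{prop:onto}, the map on isomorphy classes is well defined and surjective.

Let $\Phi:\fc(\Delta)\to\fc(\Delta')$ be a graded isomorphism that maps $C_\pm(\Delta)$ onto $C_\pm(\Delta')$. The center of $\fc(\Delta)$ is $\fz$ and its radical is $\fz\oplus V$. So $\Phi$ induces graded isomorphisms $\fz\to\fz'$, $V\to V'$ and $\co(E)\to\co(E')$ on the subquotients. They are compatible with the action on $V$ and with the bracket $V\times V\to\fz$, and they map $K_\pm$ onto $K'_\pm$ and $\Om$ onto $\Om{}'$.

The group $\Inn(\str(E'))$ preserves the grading and the cones. After composing with one of its elements, we may assume that $e$ is mapped to $e'$. The grading element $h_E$ is mapped to $h_{E'}$, and hence the third member $e^\dagger$ of the $\fsl_2$-triple is mapped to $(e')^\dagger$. The Jordan product, the modules $M_\pm$ and the map $\beta$ are expressed through this triple and the grading, as in Lemma \ref{lem:structure} and Proposition \ref{prop:onto}. Thus $\Delta\cong\Delta'$.
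\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abstract}]
The conditions are necessary by Theorem \ref{thm:abstract} and Proposition \ref{prop:exist}. Conversely, let $\fc=\fu\rtimes\fs$ satisfy them, with cone $W$. Give each simple ideal of $\fs$ a non-trivial 3-grading. By Lemmas \ref{lem:meets} and \ref{lem:basic}(a), $W\cap\fs_1$ spans $\fs_1$. So (F3) and Lemma \ref{lem:structure} apply. Put $M_+:=M$, $M_-:=0$ and $\fz_1:=\fz$, and let $K_+$ be any pointed generating cone in $\fz$ that contains $W\cap\fz$. This is a causal datum $\Delta$ with $\fc\cong\fc(\Delta)$.
\end{proof}

\end{document}
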